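\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand\AGL{\mathrm{AGL}}\newcommand\Aut{\mathrm{Aut}}
\newcommand\CC{\mathsf{C}}\newcommand\FF{\mathbb{F}}\newcommand\fix{\mathrm{fix}}
\newcommand\GL{\mathrm{GL}}\newcommand\GU{\mathrm{GU}}
\newcommand\la{\langle}\newcommand\ra{\rangle}
\newcommand\NN{\mathsf{N}}\newcommand\Out{\mathrm{Out}}
\newcommand\PGL{\mathrm{PGL}}\newcommand\PSL{\mathrm{PSL}}\newcommand\PSU{\mathrm{PSU}}
\newcommand\SL{\mathrm{SL}}\newcommand\SO{\mathrm{SO}}\newcommand\SU{\mathrm{SU}}
\newcommand\Sym{\mathrm{Sym}}\newcommand\Syl{\mathrm{Syl}}\newcommand\ZZ{\mathsf{Z}}
\newcommand\cB{\mathcal{B}}\newcommand\cS{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
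\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Perfect codes in symmetric groups]{Perfect codes among the maximal subgroups of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup of a finite group $G$ is a perfect code of $G$ if, in some Cayley graph of $G$, the closed neighbourhoods of its elements partition the vertex set. We determine which maximal subgroups of $S_n$ are perfect codes, leaving aside only the primitive almost simple subgroups whose socle is sporadic or of Lie type. All the subgroups in question are perfect codes except for two infinite families of diagonal type, which arise from $2$-adic square roots of field automorphisms. We also give a necessary and sufficient condition for the point stabilizer of a primitive group of product action type to be a perfect code.
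\end{abstract}

\maketitle

\section{Introduction}

A set of vertices of a simple graph is a \emph{perfect code} if the closed neighbourhoods of its members partition the vertex set. This definition goes back to Biggs~\cite{B1973}, and for Hamming graphs it gives the perfect single-error-correcting codes of coding theory. Hamming graphs are Cayley graphs, and linear codes are subgroups. With this in mind, Huang, Xia and Zhou~\cite{HXZ2018} called a subgroup $M$ of a finite group $G$ a \emph{perfect code of $G$} if it is a perfect code in some Cayley graph of $G$. It is equivalent to ask that $M$ have an inverse-closed transversal in $G$ (see~\cite{CWX2020}).

The property depends only on a Sylow $2$-subgroup of $M$. Given a $2$-subgroup $Q$ of $G$, let us call $P\leq G$ a \emph{double} of $Q$ in $G$ if $P$ contains $Q$ with index $2$, and say that $P$ \emph{splits} if $P\setminus Q$ contains an involution. The following criterion combines~\cite[Theorem~1.1]{Z2023} with~\cite[Theorem~3.1]{QSXZZ}; see also~\cite{ZZ2021}.

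\begin{theorem}[\cite{QSXZZ,Z2023}]\label{thm:criterion}
Let $G$ be a finite group, let $M\leq G$, and let $Q$ be a Sylow $2$-subgroup of $M$. Then $M$ is a perfect code of $G$ if and only if every double of $Q$ in $G$ splits.
\end{theorem}

Large codes are the most desirable ones, and so maximal subgroups are of particular interest. Xia, Zhang and Zhang~\cite[Question~1.9]{XZZ2025} asked whether a maximal subgroup of $S_n$ can fail to be a perfect code, and called for a description of any exceptions. Qiao, Su, Xia, Zhang and Zhou~\cite{QSXZZ} returned to this problem as part of a general study of maximal subgroups.

\begin{question}\label{ques:Sn}
Which maximal subgroups of $S_n$ are perfect codes of $S_n$?
\end{question}

By the O'Nan--Scott theorem, a maximal subgroup of $S_n$ other than $A_n$ is intransitive, imprimitive, or primitive of affine, product action, diagonal or almost simple type. The intransitive subgroups and the groups $\AGL_1(p)$ are shown to be perfect codes in~\cite[Propositions~4.1 and~4.3]{XZZ2025}, where all maximal subgroups with $n\leq9$ are also checked by computer. The groups $\AGL_2(q)$ with $q\equiv3\pmod4$ are treated in~\cite[Theorem~1.7]{QSXZZ}, and cyclic $2$-subgroups of $S_n$ are studied in~\cite{SKB2026}. Our main result answers Question~\ref{ques:Sn} for five of the six O'Nan--Scott classes, and for the alternating socles in the sixth.

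\begin{theorem}\label{thm:main}
Let $M$ be a maximal subgroup of $S_n$, and suppose that $M$ is not a primitive almost simple group whose socle is sporadic or of Lie type. Then $M$ is not a perfect code of $S_n$ if and only if $n=|T|$ and $M=T^2.(\Out(T)\times S_2)$ is of diagonal type, where $T$ is one of the following groups, with $q=p^f$ for a prime $p\equiv1\pmod8$:
\begin{enumerate}[\rm(a)]
\item\label{enu:L2} $T=\PSL_2(q)$ with $f$ even;
\item\label{enu:U3} $T=\PSU_3(q)$ with $q\equiv1\pmod3$.
\end{enumerate}
Moreover, each such $T$ gives a maximal subgroup of $S_{|T|}$.
\end{theorem}

The smallest of these exceptions has $T=\PSL_2(17^2)$ and $n=12068640$. The subgroups that the theorem leaves undecided are small and occur in few degrees, which gives two statements with no restriction on $M$.

\begin{corollary}\label{cor:main}
The following statements hold:
\begin{enumerate}[\rm(a)]
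\item every maximal subgroup of $S_n$ of order at least $n^{1+\log_2n}$ is a perfect code of $S_n$;
\item for all but $O(x/\log x)$ of the integers $n\leq x$, every maximal subgroup of $S_n$ is a perfect code of $S_n$.
\end{enumerate}
\end{corollary}

The difficulty in applying Theorem~\ref{thm:criterion} is that a double of $Q$ in $S_n$ need not respect the structure preserved by $M$. In Sections~\ref{sec:4} and~\ref{sec:5} we recover enough of this structure from the orbits and fixed points of $Q$ to construct an involution. A second ingredient is that a maximal subgroup $M\neq A_n$ contains odd permutations. For diagonal type, which is the subject of Section~\ref{sec:6}, this forces the socle to be $T^2$ with $T$ of $2$-rank two.

The exceptions come about as follows. A prime $p\equiv1\pmod8$ is a $2$-adic limit of squares $r^2$ of primes, and in characteristic $r$ the $r^2$-th power map has a square root. We show that such a square root passes to the limit, as a permutation of $T$ normalizing $Q$. That the $2$-fusion system of a group of Lie type depends only $2$-adically on the odd field size is a theorem of Broto, M{\o}ller and Oliver~\cite{BMO2012}. We need an analogue for permutation actions, which we prove directly for the groups concerned.

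The involutions in Sections~\ref{sec:4} and~\ref{sec:5} come from an elementary lemma in Section~\ref{sec:3}, which also applies to a second problem. By~\cite[Theorem~1.4]{QSXZZ}, the point stabilizer of a primitive group $G$ is a perfect code of $G$, except possibly when $G$ has almost simple type $\mathrm{AS}$ or product action type $\mathrm{PA}$. For the latter type, it is shown in~\cite[Section~7]{QSXZZ} that $L\wr K$ is a perfect code of $H\wr K$ if $L$ is a perfect code of $H$, or if $K=S_2$ and $4\nmid|L|$. Theorem~\ref{thm:PA} gives a necessary and sufficient condition for all groups of type $\mathrm{PA}$, with the following consequences.

\begin{theorem}\label{thm:wreath}
The following statements hold:
\begin{enumerate}[\rm(a)]
\item for finite groups $L\leq H$ and $K\leq S_k$, the subgroup $L\wr K$ is a perfect code of $H\wr K$ if and only if $L$ is a perfect code of $H$ or $K$ contains a fixed-point-free involution;
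\item if $G$ is a primitive group of type $\mathrm{PA}$ with socle $N$, and some involution of $G/N$ fixes no simple factor of $N$, then the point stabilizer is a perfect code of $G$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:2}

We write $e$ for the identity element, $x^y=y^{-1}xy$, and $[k]=\{1,\ldots,k\}$. The largest power of $2$ dividing $k$ is $k_2$. Normalizers, centralizers and centers are denoted by $\NN_G(H)$, $\CC_G(H)$ and $\ZZ(G)$. If $K$ is a group or an element acting on $\Omega$, then $\fix_\Omega(K)$ is its number of fixed points. We often use the following observation: if $P$ is a double of $Q$, and a homomorphism $P\to X$ maps $Q$ onto a Sylow $2$-subgroup of $X$, then $P$ and $Q$ have the same image.

\begin{lemma}[\cite{LPS1987}]\label{lm:ONS}
A maximal subgroup of $S_n$ other than $A_n$ is one of the following:
\begin{enumerate}[\rm(a)]
\item $S_a\times S_b$ with $n=a+b$;
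\item $S_a\wr S_b$ with $n=ab$ and $a,b\geq2$;
\item $\AGL_d(p)$ with $n=p^d$ and $p$ prime;
\item $S_a\wr S_b$ in product action, with $n=a^b$, $a\geq5$ and $b\geq2$;
\item\label{enu:diag} $T^k.(\Out(T)\times S_k)$ with $n=|T|^{k-1}$, $k\geq2$ and $T$ non-abelian simple;
\item a primitive almost simple group.
\end{enumerate}
A group in~\eqref{enu:diag} is maximal in $S_n$ whenever it contains an odd permutation.
\end{lemma}

Part~(a) of the next lemma is due to Herzog~\cite{H1977}. Part~(b) can be read off from the classification of simple groups of $2$-rank at most two~\cite{ABG1973,BS1959}.

\begin{lemma}\label{lm:rank2}
Let $T$ be a finite non-abelian simple group, and let $S\in\Syl_2(T)$.
\begin{enumerate}[\rm(a)]
\item If the number of involutions of $T$ is congruent to $1$ modulo $4$, then $S$ has a cyclic subgroup of index $2$.
\item If $S$ has a cyclic subgroup of index $2$, then $T$ is $\PSL_2(q)$ with $q$ odd, $\PSL_3(q)$ with $q\equiv3\pmod4$, $\PSU_3(q)$ with $q\equiv1\pmod4$, $A_7$ or $M_{11}$. Each of these groups has a single class of involutions.
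\end{enumerate}
\end{lemma}

The remaining two lemmas are used only in Subsection~\ref{sec:nonsplit}. The first says that extendability of an action is preserved by $2$-adic limits.

\begin{lemma}\label{lm:limit}
Let $Q$ be a subgroup of index $2$ in a finite group $P$, let $\Omega$ be a finite $Q$-set, and let $\Omega_1,\Omega_2,\ldots$ be finite $P$-sets. If $\fix_{\Omega_j}(K)$ converges $2$-adically to $\fix_\Omega(K)$ for each $K\leq Q$, then the action of $Q$ on $\Omega$ extends to $P$.
\end{lemma}

\begin{proof}
For a $Q$-set $\Delta$, let $\nu_K(\Delta)$ be the number of orbits isomorphic to the coset space $Q/K$. Burnside's table of marks is invertible, so $\nu_K(\Delta)$ is a rational linear combination of the numbers $\fix_\Delta(L)$ with $L\leq Q$, with coefficients independent of $\Delta$. Hence $\nu_K(\Omega_j)$ converges to $\nu_K(\Omega)$. Fix $g\in P\setminus Q$. As $\nu_K(\Omega_j)=\nu_{K^g}(\Omega_j)$ for all $j$, we obtain $\nu_K(\Omega)=\nu_{K^g}(\Omega)$.

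The $P$-set $P/K$ restricts to $Q/K\sqcup Q/K^g$. Thus the orbits of $Q$ on $\Omega$ can be arranged in pairs, on each of which the action extends to $P$, with one orbit $Q/K$ left over for each class of subgroups $K$ such that $K^g$ is $Q$-conjugate to $K$ and $\nu_K(\Omega)$ is odd. For such $K$ and large $j$, the set $\Omega_j$ has an odd number of $Q$-orbits isomorphic to $Q/K$. These are permuted by $P/Q$, which therefore fixes one of them. So the action on $Q/K$ extends to $P$ as well.
\end{proof}

\begin{notation}\label{nota:uniform}
Let $m\geq8$ be a power of $2$, and let $\cS$ be a set of prime powers that are congruent to $1$ modulo $8$ and to each other modulo $2m$. Call a function on $\cS$ \emph{uniform} if it is given by a rational function over $\mathbb{Q}$ with no pole in $\cS$, and is either identically zero or everywhere positive. Sums, products and quotients (with nonzero denominator) of uniform functions are uniform.

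For each $s\in\cS$, fix an element $\zeta$ of order $m$ in $\overline{\FF}_s^{\,\times}$, and consider the space of $2\times2$ matrices over $\overline{\FF}_s$. Let $\Gamma$ be the group of linear maps of this space that preserve the determinant and send each of the four matrix units to a $\la\zeta\ra$-multiple of a matrix unit. This is a $2$-group, of order $8m^2$. Let $\Phi$ raise all entries to the $s$-th power. Writing everything in terms of $\zeta$, we regard $\Gamma\rtimes\la\Phi\ra$ as one abstract group, the same for all $s\in\cS$.
\end{notation}

\begin{lemma}\label{lm:quadric}
Under Notation~$\ref{nota:uniform}$, let $L\leq\Gamma\rtimes\la\Phi\ra$ with $L\not\leq\Gamma$, and let $\varepsilon=\pm1$. Then the number of matrices of determinant $\varepsilon$ fixed by $L$ is a uniform function of $s$.
\end{lemma}

\begin{proof}
Write $L=L_0\la\sigma\ra$, where $L_0=L\cap\Gamma$ and $\sigma\in\Gamma\Phi^j$ with $j\geq1$, and put $t=s^j$. The fixed space of $L_0$ has a basis $w_1,\ldots,w_k$ of $L_0$-orbit sums of matrix units, one for each orbit on the coordinate axes whose stabilizer acts trivially on the axis. If $k=0$, the number is zero. Assume that $k\geq1$.

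Under the polar form of $\det$, each $w_i$ pairs non-trivially with exactly one basis vector. By $L_0$-invariance, the value is an orbit length times a power of $\zeta$. Thus the Gram determinant of the basis is $2^c\delta$ for some integer $c$ and $\delta\in\la\zeta\ra$. Moreover, $\sigma$ permutes the $w_i$ up to powers of $\zeta$, and so sends $\omega=w_1\wedge\cdots\wedge w_k$ to $\eta\omega$ with $\eta\in\la\zeta\ra$. The data $k$, $c$, $\delta$ and $\eta$ do not depend on $s$.

By Lang's theorem, the matrices fixed by $L$ form a $k$-dimensional space over $\FF_t$, on which $\det$ is a non-degenerate quadratic form. A basis of this space has exterior product $\theta\omega$ with $\theta^t\eta=\theta$, and hence Gram determinant $\theta^22^c\delta$. Since $2$ is a square in $\FF_t$, the quadratic character of this determinant is
\[
\chi=(\theta^22^c\delta)^{(t-1)/2}=\eta^{-1}\delta^{(t-1)/2},
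\]
a sign independent of $s$. As $-1$ is a square too, \cite[Theorems~6.26 and~6.27]{LN1997} show that the required number is $t^{k-1}+\chi t^{(k-1)/2}$ for odd $k$ and $t^{k-1}-\chi t^{(k-2)/2}$ for even $k$. Both are uniform.
\end{proof}

\section{Involutions in cosets and proof of Theorem~\ref{thm:wreath}}\label{sec:3}

In this section we show that interchanging direct factors produces involutions.

\begin{lemma}\label{lm:swap}
Let $X_0\times X_1\times X_2$ be a subgroup of a group $G$, and let $u\in G$ normalize $X_0$ and interchange $X_1$ and $X_2$. If $u^2=x_0x_1x_2$ with $x_i\in X_i$, then $(ux_1^{-1})^2=x_0$.
\end{lemma}

\begin{proof}
Since $u$ centralizes $u^2$, we have $x_1^u=x_2$. Hence $(ux_1^{-1})^2=u^2x_2^{-1}x_1^{-1}=x_0$.
\end{proof}

\begin{lemma}\label{lm:basis}
Let $P$ be a double of $Q=E\rtimes R$ in $S_n$, where $E$ is elementary abelian with a basis $\cB$ that is permuted by $P$. Suppose that $R$ is faithful on $\cB$ and induces the same group on $\cB$ as $P$. Suppose also that $R$ contains an involution $w$ which either fixes no member of $\cB$, or fixes exactly one and this member is an odd permutation. Then $P$ splits.
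\end{lemma}

\begin{proof}
Take $g\in P\setminus Q$ centralizing $\cB$, and let $u=gw$. Then $u^2\in\CC_Q(E)=E$. By Lemma~\ref{lm:swap}, there exists $x\in E$ such that $(ux)^2$ lies in the subgroup generated by the members of $\cB$ fixed by $w$. A square is an even permutation, so $(ux)^2=e$.
\end{proof}

Now let $G$ be a finite group with a normal subgroup $N=N_1\times\cdots\times N_k$ whose factors are permuted by $G$, and let $M\leq G$ satisfy
\begin{equation}\label{eq:PA}
G=MN\ \text{ and }\ M\cap N=(M\cap N_1)\times\cdots\times(M\cap N_k).
\end{equation}
Let $Q\in\Syl_2(M)$ and $X_i=Q\cap N_i$. By an \emph{invariant tuple} we mean a tuple $(C_1,\ldots,C_k)$, with $C_i$ an element of order at most $2$ in $\NN_{N_i}(X_i)/X_i$, such that $C_i^u=C_j$ whenever $u\in Q$ and $N_i^u=N_j$.

\begin{theorem}\label{thm:PA}
In the above notation, $M$ is a perfect code of $G$ if and only if, for each invariant tuple $(C_1,\ldots,C_k)$, there exists $u\in Q$ with $u^2\in N$ satisfying the following condition: whenever $N_i^u=N_i$, there exists $c_i\in C_i$ such that the $N_i$-component of $(uc_i)^2$ is trivial.
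\end{theorem}

\begin{proof}
By~\eqref{eq:PA}, the group $X=Q\cap N$ equals $X_1\times\cdots\times X_k$. The invariant tuples correspond to the cosets $C=C_1\cdots C_k$ of order at most $2$ in $\NN_N(X)/X$ that are fixed by $Q$. For $C=X$ the condition holds with $u=e$. Since $|G:QN|$ is odd, each double $P$ of $Q$ satisfies $PN=QN$, and so $P=Q(P\cap N)$. Therefore the doubles of $Q$ are precisely the groups $Q\cup QC$ with $C\neq X$.

If $uc$ is an involution with $u\in Q$ and $c\in C$, then $u^2\in N$, and the condition holds for $u$ and the components of $c$. Conversely, suppose that the condition holds for $u$, and choose $c\in C$ having the component $c_i$ whenever $N_i^u=N_i$. Then $(uc)^2\in Q\cap N=X$, its components in the factors fixed by $u$ are trivial, and $uc$ interchanges the other $X_i$ in pairs. Lemma~\ref{lm:swap} gives an involution in $ucX$. The result now follows from Theorem~\ref{thm:criterion}.
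\end{proof}

\begin{remark}
If $G$ is primitive of type $\mathrm{PA}$, then~\eqref{eq:PA} holds for its socle $N$ and point stabilizer $M$. The requirement on $c_i$ then says that $uc_i$ has order at most $2$ in the almost simple group induced on the simple factor $N_i$.
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{thm:wreath}$]
Every involution of $G/N$ has a conjugate $uN$ with $u\in Q$. If it fixes no factor $N_i$, then the condition in Theorem~\ref{thm:PA} is vacuous. This proves~(b).

For~(a), we may assume that $H\neq1$. Take $N=H^k$ and $Q=Y\wr W$, where $Y\in\Syl_2(L)$ and $W\in\Syl_2(K)$. If $K$ has a fixed-point-free involution, the previous paragraph applies. If $L$ is a perfect code of $H$, then $u=e$ works for every tuple. Suppose that neither holds, and let $Y\cup bY$ be a non-split double of $Y$ in $H$. The tuple $(bY,\ldots,bY)$ is invariant. Each $u=(y_1,\ldots,y_k)w\in Q$ with $u^2\in N$ has $w^2=e$, so that $w$ fixes some $i$. For $c_i\in bY$, the $i$-th component of $(uc_i)^2$ is then $(y_ic_i)^2\neq e$. Hence $L\wr K$ is not a perfect code of $H\wr K$.
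\end{proof}

\section{Imprimitive, affine and product action subgroups}\label{sec:4}

Let $W_j$ denote a Sylow $2$-subgroup of $S_{2^j}$. It is transitive with center of order at most $2$, and $W_i\wr W_j=W_{i+j}$. If $b=\sum_{j\in J}2^j$ is the binary expansion of $b$, then $\prod_{j\in J}W_j\in\Syl_2(S_b)$.

\begin{proposition}\label{prop:imprimitive}
The imprimitive group $S_a\wr S_b$ is a perfect code of $S_{ab}$.
\end{proposition}

\begin{proof}
Let $a=\sum_{i\in I}2^i$ and $b=\sum_{j\in J}2^j$ be the binary expansions, and take the Sylow $2$-subgroup
\[
Q=\prod_{j\in J}\Big(\Big(\prod_{i\in I}W_i\Big)\wr W_j\Big).
\]
Its orbits are sets $\Omega_{ij}$ of size $2^{i+j}$, on which it induces $W_i\wr W_j$. If $|I|=1$, then $Q\in\Syl_2(S_{ab})$ and $Q$ has no double. Assume that $|I|\geq2$, and let $P$ be a double of $Q$.

Every block meets at least two orbits, so an element of $Q$ supported on $\Omega_{ij}$ moves no block. These elements therefore form the base group of $W_i\wr W_j$, whose orbits on $\Omega_{ij}$ have length $2^i$. Thus both $i+j$ and $i$ can be recognized from the action of $Q$, and $P$ stabilizes each $\Omega_{ij}$. As $W_i\wr W_j\in\Syl_2(\Sym(\Omega_{ij}))$, we obtain
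\[
P\leq\prod_{i,j}(W_i\wr W_j)=B\rtimes\prod_{j\in J}W_j^{|I|},
\]
where $B$ is the product of the base groups. Here $Q=B\rtimes\prod_jD_j$, with $D_j$ the diagonal subgroup of $W_j^{|I|}$. The normalizer of $D_j$ in $W_j^{|I|}$ is $D_j\ZZ(W_j)^{|I|}$. Hence $P=Q(P\cap Z)$ for the elementary abelian group $Z=\prod_j\ZZ(W_j)^{|I|}$, and $P$ splits.
\end{proof}

In the next proof, the semidihedral case rests on $q$ being a non-square modulo $4$, as does the proof of~\cite[Theorem~1.7]{QSXZZ}.

\begin{proposition}\label{prop:affine}
For each odd prime power $q$ and each $d\geq1$, the group $\AGL_d(q)$ is a perfect code of $S_{q^d}$.
\end{proposition}

\begin{proof}
Let $c=1$ if $q\equiv1\pmod4$, and $c=2$ otherwise. Write $V=\FF_q^d=V_0\oplus V_1\oplus\cdots\oplus V_k$, where $\dim V_0<c$ and $\dim V_i=c$ for $i\in[k]$. By~\cite{CF1964}, we may take the Sylow $2$-subgroup
\[
Q=Y_0\times(Y\wr W)\leq\GL(V),
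\]
where $Y_0$ is generated by $-1$ on $V_0$, $Y\in\Syl_2(\GL_c(q))$ and $W\in\Syl_2(S_k)$. Here $Y$ is cyclic of order at least $4$ if $c=1$, and semidihedral if $c=2$. In both cases, an element of $Y$ of order at least $4$ has $-1$ as a power, and so fixes no nonzero vector. Let $P$ be a double of $Q$ in $\Sym(V)$.

For $i\in[k]$, let $H_i$ be the sum of all $V_j$ with $j\neq i$, including $V_0$. If an element of $Q$ moves some $V_i$, then its fixed space has codimension at least $c$, with equality only if the element is an involution. Consequently, the $H_i$ are precisely the sets of size $q^{d-c}$ that occur as fixed sets of elements of $Q$ of order at least $4$. Thus $P$ permutes the $H_i$. As $W\in\Syl_2(S_k)$, some $g\in P\setminus Q$ stabilizes each of them.

For $I\subseteq[k]$, it follows that $g$ normalizes the pointwise stabilizer $Q_I$ of $\bigcap_{i\in I}H_i$ in $Q$. If $V_0\neq0$, then the generator of $Y_0$ is the only element of $Q$ that has $q^{d-1}$ fixed points and acts non-trivially on $V_0=\bigcap_{i\in[k]}H_i$. So $g$ normalizes $Y_0$ too.

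The group $Q$ is the direct product of $Y_0$ and the groups $Q_I$ with $I$ an orbit of $W$. Let $R$ be a non-trivial one of these factors, and let $U$ be the corresponding summand of $V$. Since $U$ is the fixed set of the product of the other factors, it is $P$-invariant. We claim that there exists $r\in R$ such that $(gr)^2$ is trivial on $U$. This is clear if $P$ induces $R$ on $U$. Otherwise $P$ induces a double $\overline P$ of $R$, and we show that $\overline P$ splits.

Suppose first that $R=Q_I$ with $|I|>1$. Then $R=(Q_{I'}\times Q_{I''})\rtimes\la t\ra$, where $t$ interchanges the two halves $I'$ and $I''$ of $I$. The image of $gt$ in $\overline P$ interchanges $Q_{I'}$ and $Q_{I''}$. Its square lies in $R$ and normalizes both, and hence lies in $Q_{I'}\times Q_{I''}$. So $\overline P$ splits by Lemma~\ref{lm:swap}.

Suppose next that $R$ is $Y$ or $Y_0$. Identify $U$ with a field. The Sylow $2$-subgroup $C$ of $U^\times$ is characteristic in $R$, and it acts semiregularly on $U\setminus\{0\}$ with an odd number of orbits. One of these orbits is stabilized by $\overline P$, whence $\overline P=C\rtimes\overline P_v$ for some $v\in U$. If $R=C$, we are done. Otherwise $|\overline P_v|=4$, and the involution in $R_v$ acts on $C$ as the $q$-th power map. As $q\equiv3\pmod4$, this involution is not a square in $\overline P_v$. Thus $\overline P_v\cong C_2^2$, and $\overline P$ splits.

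This proves the claim. Let $h$ be the product of the elements $r$ obtained for the various factors. Then $(gh)^2$ lies in $Q$, so is linear, and it is trivial on every summand $U$. Hence $gh$ is an involution in $P\setminus Q$.
\end{proof}

\begin{proposition}\label{prop:product}
Let $M=S_a\wr S_b$ in product action, with $a\geq5$, $b\geq2$ and $n=a^b$. If $M\not\leq A_n$, then $M$ is a perfect code of $S_n$.
\end{proposition}

\begin{proof}
Put $c=\lfloor a/2\rfloor$. A Sylow $2$-subgroup of $M$ has the form $Q=E\rtimes R$. Here $E$ has a basis $\cB$ consisting of $c$ disjoint transpositions in each of the $b$ coordinates, and $R$ acts faithfully on $\cB$ as a Sylow $2$-subgroup of $S_c\wr S_b$. Let $P$ be a double of $Q$.

An element of $M$ outside the base group fixes at most $n/a$ points. A non-identity element of the base group fixes at most $n(1-2/a)$ points, with equality only for a transposition in a single coordinate. Hence $P$ permutes $\cB$. Two distinct members of $\cB$ belong to the same coordinate if and only if their supports in $[a]^b$ are disjoint. So $P$ acts on $\cB$ as a subgroup of $S_c\wr S_b$, and therefore induces the same group as $R$.

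The group $S_c\wr S_b$, and hence $R$, contains an involution with no fixed point if $cb$ is even, and with one fixed point if $cb$ is odd. By Lemma~\ref{lm:basis}, it remains to show that the members of $\cB$ are odd permutations when $b\geq3$. Each has $a^{b-1}$ cycles of length $2$, while an interchange of two coordinates has $a^{b-1}(a-1)/2$. If $a$ were even, both numbers would be even and $M\leq A_n$. Thus $a$ is odd, as required.
\end{proof}

\section{Primitive subgroups with alternating socle}\label{sec:5}

\begin{proposition}\label{prop:alt}
Let $M\leq S_n$ be a primitive group with socle $A_d$, where $d\geq7$. If $M\not\leq A_n$, then $M$ is a perfect code of $S_n$.
\end{proposition}

\begin{proof}
We have $M=S_d$, and $t=(1\,2)$ is an odd permutation of the set $\Omega$ of size $n$ on which $M$ acts. The other involutions that are odd on $\Omega$ are the conjugates of the products $u=(1\,2)(3\,4)\cdots(2j-1\ 2j)$ with $j\geq3$ odd. It suffices to prove that
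\begin{equation}\label{eq:fix}
\fix_\Omega(u)<\fix_\Omega(t)
\end{equation}
for all such $u$. Indeed, let $\cB$ be the set of transpositions in $Q\in\Syl_2(S_d)$. Then $Q=\la\cB\ra\rtimes R$, where $R$ acts faithfully on $\cB$ as a Sylow $2$-subgroup of $\Sym(\cB)$. By~\eqref{eq:fix}, every double of $Q$ in $\Sym(\Omega)$ permutes $\cB$, and so splits by Lemma~\ref{lm:basis}. Let $H$ be a point stabilizer in $M$.

\textsf{Case 1:} $H$ is primitive on $[d]$. Then $H$ contains no transposition, so $t$ has no fixed point in $\Omega$ and $n\equiv2\pmod4$. Thus a Sylow $2$-subgroup of $H$ has index $2$ in one of $S_d$. As it contains no transposition, it contains a product of two disjoint transpositions. A classical result on primitive groups of minimal degree $4$ (see~\cite[\S3.3]{DM1996}) gives $d\leq8$. Then $H$ is $\AGL_1(7)$ or $\PGL_2(7)$ and $n=120$, a contradiction.

\textsf{Case 2:} $H$ is intransitive on $[d]$. Then $\Omega$ is the set of $k$-subsets for some $k<d/2$. Each subset fixed by $u$ is fixed by $t$. A subset containing $3$ but none of $1$, $2$ and $4$ is fixed by $t$ and not by $u$. This gives~\eqref{eq:fix}.

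\textsf{Case 3:} $H$ is imprimitive on $[d]$. Then $\Omega$ is the set of partitions of $[d]$ into $b$ blocks of size $a$. Let $N_c=\prod_{i=1}^c\binom{ia-1}{a-1}$ be the number of partitions of $ca$ points into blocks of size $a$. As $t$ moves precisely the partitions separating $1$ and $2$, its number of $2$-cycles is
\[
\frac12\binom{2a-2}{a-1}\binom{d-2}{2a-2}N_{b-2}.
\]
This number is odd. Recall that $\frac12\binom{2r}{r}$ is odd only if $r$ is a power of $2$. Hence either $a=2$ and $b$ is even, or $a$ is odd. In the latter case $N_2=\frac12\binom{2a}{a}$ is even, and so $b\leq3$.

Let $a=2$. Then $j<b$, as $j$ is odd. A partition fixed by $u$ matches the points of $[2j]$ among themselves, and not every such partition is fixed by $u$. Since $N_c=1\cdot3\cdots(2c-1)$, we get $\fix_\Omega(u)<N_jN_{b-j}\leq N_{b-1}=\fix_\Omega(t)$.

Let $a$ be odd and $b\leq3$. If a partition is fixed by $u$ but not by $t$, then $u$ interchanges the blocks containing $1$ and $2$, and these blocks determine the partition. There are at most $\lambda=2^{a-1}\binom{j-1}{a-1}$ such partitions. On the other hand, there are $\mu=2\binom{d-4}{a-3}N_{b-1}$ partitions with a block containing $1$, $2$ and exactly one of $3$ and $4$. These are fixed by $t$ but not by $u$, so it suffices to show that $\lambda<\mu$. We may assume that $j\geq a$. If $b=2$, then $j=a\geq5$ and $\lambda=2^{a-1}<2\binom{2a-4}{a-3}=\mu$. If $b=3$, then $j-a\leq a-3\leq(d-4)/2$, because $j\leq3a/2$ and $j$ is odd. Hence $\binom{j-1}{a-1}=\binom{j-1}{j-a}\leq\binom{d-4}{a-3}$, while $2^{a-1}<\binom{2a}{a}=2N_2$. Again $\lambda<\mu$.
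\end{proof}

\section{Subgroups of diagonal type and proof of Theorem~\ref{thm:main}}\label{sec:6}

Throughout this section, $T$ is a finite non-abelian simple group, viewed as a subgroup of $\Aut(T)$. Let $A\in\Syl_2(\Aut(T))$ and $S=A\cap T$. The group $D(T)=T^2.(\Out(T)\times S_2)\leq\Sym(T)$ is generated by
\[
\tau\colon t\mapsto t^{-1}\ \text{ and }\ (a_1,a_2)\colon t\mapsto a_1^{-1}ta_2,
\]
where $a_1,a_2\in\Aut(T)$ and $a_1T=a_2T$. It has the Sylow $2$-subgroup
\begin{equation}\label{eq:Q}
Q=\{(a_1,a_2)\in A\times A\mid a_1S=a_2S\}\rtimes\la\tau\ra.
\end{equation}
We identify $a\in A$ with $(a,a)$, so that the stabilizer of the point $e$ is $Q_e=A\times\la\tau\ra$.

\subsection{Odd permutations}

\begin{lemma}\label{lm:odd}
If $M=T^k.(\Out(T)\times S_k)$ contains an odd permutation, then $k=2$ and $T$ is listed in Lemma~$\ref{lm:rank2}\mathrm{(b)}$. If $T$ is as in Theorem~$\ref{thm:main}$\eqref{enu:L2} or~\eqref{enu:U3}, then $D(T)$ contains an odd permutation.
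\end{lemma}

\begin{proof}
The group $M$ is generated by its perfect socle and the point stabilizer $\Aut(T)\times S_k$. Suppose that $k\geq3$, and identify the point set with $T^{k-1}$. An automorphism of $T$ acts coordinatewise, and a permutation of a single coordinate is even since $|T|^{k-2}$ is even. The transposition $(1\,2)\in S_k$ interchanges the first two coordinates and has $|T|^{k-2}(|T|-1)/2$ cycles of length $2$. This number is even as $4$ divides $|T|$. So $M$ has no odd permutation.

Now let $k=2$. If $M$ contains an odd permutation, then $\tau$ or some $a\in A$ is odd. Observe that $\tau$ is odd if and only if the number of involutions of $T$ is congruent to $1$ modulo $4$, in which case Lemma~\ref{lm:rank2} applies. For the groups in Theorem~\ref{thm:main}, this number is $q(q+1)/2$ or $q^2(q^2-q+1)$, which proves the second assertion.

Suppose that $a\in A$ is odd, and take an $a$-invariant subgroup $S_0$ of index $2$ in $S$. Choose left coset representatives $t_i$ of $S_0$ in $T$, and write $t_i^a=t_{i'}c_i$ with $c_i\in S_0$. Then $a$ sends $t_iu$ to $t_{i'}c_iu^a$ for $u\in S_0$. Thus $a$ is the product of a permutation of the index $i$, of $|T:S_0|$ copies of the map $u\mapsto u^a$, and of the translations $u\mapsto c_iu$ on single cosets. The first two factors are even, since $|S_0|$ and $|T:S_0|$ are even. So some translation of $S_0$ is odd, and $S_0$ is cyclic. Lemma~\ref{lm:rank2}(b) applies again.
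\end{proof}

From now on $T$ is one of the groups in Lemma~\ref{lm:rank2}(b). Except for $A_7$, their groups $A$ have a common shape.

\begin{notation}\label{nota:A}
For $q=p^f$, put $\ell=f_2$ and $s=p^{f/\ell}$, so that $q=s^\ell$ and $s\equiv p\pmod8$. Let $\phi$ be the automorphism raising matrix entries to the $s$-th power. We define $x,y,v\in A$ as follows, where $m=|x|$ and $\zeta$ is a root of unity of order $m$.
\begin{enumerate}[\rm(i)]
\item\label{enu:i} If $T=\PSL_2(q)$ with $f$ odd, or $T=M_{11}$, then $A=\la x\ra\rtimes\la y\ra$ is dihedral of order at least $8$ or semidihedral, with $y$ an involution in $S$. Put $v=e$.
\item\label{enu:ii} If $T=\PSL_2(q)$ with $f$ even, let $m=(q-1)_2$, and let $x$ and $y$ be the images in $\PGL_2(q)$ of $\mathrm{diag}(\zeta,1)$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Put $v=\phi$ if $s\equiv1\pmod4$, and $v=y\phi$ otherwise.
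\item\label{enu:iii} If $T=\PSU_3(q)$, use the Hermitian form with Gram matrix $\mathrm{diag}(J,1)$. Let $m=(q^2-1)_2$, and let $x$ and $y$ be the images of $\mathrm{diag}(\zeta,\zeta^{-q},-1)$ and $\mathrm{diag}(J,-1)$. Define $v$ as in~\eqref{enu:ii}.
\item\label{enu:iv} If $T=\PSL_3(q)$, use Lang's theorem to identify $\SL_3(q)$ with the group of matrices in $\SL_3(q^2)$ on which the entrywise $q$-th power agrees with conjugation by $\mathrm{diag}(J,-1)$. Let $m=(q^2-1)_2$, and let $x$ and $y$ be the images of $\mathrm{diag}(\zeta,\zeta^q,-1)$ and $\mathrm{diag}(J,-1)$. Put $v=y\gamma$, where $\gamma$ is the inverse-transpose map.
\end{enumerate}
\end{notation}

Comparing orders, we may take
\[
A=\la x\ra\rtimes(\la y\ra\times\la v\ra),
\]
and the complement acts faithfully on $\la x\ra$. If $T=\PSL_2(q)$, then $x^y=x^{-1}$ and $S=\la x^2,y\ra$. Otherwise $x^y=x^{-1+m/2}$ and $S=\la x,y\ra$ is semidihedral. Moreover, $x^v=x^\rho$ with $\rho\equiv1\pmod4$, where $\rho=\pm s$ in~\eqref{enu:ii}, $\rho\in\{s,-qs\}$ in~\eqref{enu:iii}, and $\rho=-q$ in~\eqref{enu:iv}. Put
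\[
w=x^{m/4}\ \text{ and }\ z=w^2.
\]
Then $y$ inverts $w$, $v$ centralizes $w$, $A'=\la x^2\ra$, and $\CC_A(y)=\la z\ra\times\la y\ra\times\la v\ra$. Every involution of $S$ other than $z$ is conjugate to $y$ under $\la x\ra$.

For $T=A_7$, we take $A=\la(1\,2),(1\,3)(2\,4),(5\,6)\ra$ and $z=(1\,2)(3\,4)$. In every case $A'$ is a cyclic subgroup of $S$ with involution $z$, the group $[S,A]$ is non-trivial, and $S/S'$ is elementary abelian. Let $z_1=(z,e)$ and $z_2=(e,z)$.

\subsection{The split cases}

For $K\leq A$, the fixed set of $K$ on $T$ is $\CC_T(K)$. Let $\Sigma_K$ be the set of orbits of $\la z_1,z_2\ra$ on it, that is, the set of double cosets of $\la z\ra$ in $\CC_T(K)$.

\begin{lemma}\label{lm:B}
Each double $P$ of $Q$ in $\Sym(T)$ has a subgroup $B$ with $B\cap Q=A$ and $|B:A|=2$ that normalizes $S$ and centralizes $z_1$ and $z_2$.
\end{lemma}

\begin{proof}
The $Q$-orbit of $e$ is the set $S$. If the orbit of $t\in T$ has length $|S|$, then $St=tS=t^{-1}S$, and so $t\in S$ as $S\in\Syl_2(T)$. Thus $P$ stabilizes the orbit of $e$, and $|P_e:Q_e|=2$.

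Since $A/S$ is abelian, $Q'\leq S\times S$. An element $(u_1,u_2)\in S\times S$ has a fixed point if and only if $u_1$ and $u_2$ are conjugate in $T$. As $T$ has one class of involutions, a fixed-point-free involution of $Q'$ therefore has one trivial coordinate. Its other coordinate lies in $A'$, because $(a_1,a_2)\tau^i\mapsto a_1a_2A'$ is a homomorphism from $Q$ to $A/A'$. Conversely, $Q'$ contains $[S,A]\times[S,A]$. Hence $z_1$ and $z_2$ are precisely the fixed-point-free involutions of $Q'$, and $P$ permutes them.

For $u\in S$, the group $Q'$ contains $(u^{-1},u)=[(u,e),\tau]$ and $(u^2,e)\in S'\times1$, and so contains $(u,u)$. Thus $Q'\cap Q_e=S$, and $P_e$ normalizes $S$. Since $\tau$ interchanges $z_1$ and $z_2$, we may take $B=\CC_{P_e}(z_1)$.
\end{proof}

\begin{lemma}\label{lm:A7}
If $T=A_7$, then every double of $Q$ in $\Sym(T)$ splits.
\end{lemma}

\begin{proof}
Let $B$ be as in Lemma~\ref{lm:B}, and let $b\in B\setminus A$. The elements of $A$ with $120$ fixed points on $T$ are $(1\,2)$, $(3\,4)$ and $(5\,6)$. So $b$ permutes them, and it fixes the central one, $(5\,6)$. Multiplying $b$ by $u=(1\,3)(2\,4)$ if necessary, we may assume that $b$ centralizes the group $E$ that they generate. Then $u^b$ is an involution in $uE\cap S$, so it is $u$ or $uz$. Multiplying $b$ by $(1\,2)$ if necessary, we may assume that $b$ centralizes $A$. Thus $b^2\in\ZZ(A)=\la z,(5\,6)\ra$.

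For $K=\la(1\,2),u\ra$ we have $\CC_T(K)=\la z,(5\,6\,7)\ra$ and $|\Sigma_K|=3$. The $2$-element $b$ acts on $\Sigma_K$, so $b^2$ acts trivially. Since $z$ acts trivially and $(5\,6)$ does not, $b^2\in\la z\ra$. Hence $b$ or $b(1\,3\,2\,4)$ is an involution.
\end{proof}

\begin{lemma}\label{lm:square}
Under Notation~$\ref{nota:A}$, suppose that $Q$ has a non-split double in $\Sym(T)$. Then $v\neq e$ and $\rho\equiv1\pmod8$. Moreover, for each $K\leq\la w,y,v\ra$, the number of $2$-cycles of $v$ on $\Sigma_K$ is even.
\end{lemma}

\begin{proof}
Let $B$ be as in Lemma~\ref{lm:B}, so that $B\setminus A$ contains no involution, and let $b\in B\setminus A$. As $y^b$ is an involution of $S$ other than $z$, we may multiply $b$ by a power of $x$ and assume that $b$ centralizes $y$.

We show that $b$ normalizes $\la x\ra$. If $S$ is semidihedral, then $\la x\ra$ is characteristic in $S$. Otherwise $y$ inverts $x^b$. Writing $x^b=x^iu$ with $u\in\la y,v\ra$, we then have $x^{-i}u=u^{-1}x^{-i}$, so that $u^2=e$ and $u$ centralizes $x^i$. Since $x^b$ has order $m\geq4$, the integer $i$ is odd, and faithfulness gives $u=e$.

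Thus $x^b=x^r$ for some odd $r$. Replacing $b$ by $by$ if necessary, we assume that $r\equiv1\pmod4$, so that $b$ centralizes $w$. Then $b^2\in\CC_A(\la y,w\ra)=\la z,v\ra$, say $b^2\in v^j\la z\ra$.

Suppose that $j$ can be chosen even, and put $b_1=bv^{-j/2}$. As $\Aut(\la x\ra)$ is abelian, $b_1^2$ centralizes $x$. Also $b_1$ centralizes $y$ and $w$, and so $b_1^2\in\la z\ra$. Then $b_1$ or $b_1w$ is an involution, a contradiction.

Therefore $v\neq e$ and $j$ is odd. Replacing $b$ by an odd power, we may assume that $b^2\in v\la z\ra$. Then $\rho$ is a square modulo $m$. As $v\neq e$ forces $m\geq8$, we get $\rho\equiv1\pmod8$. Finally, $b$ centralizes $\la w,y,v\ra$ as well as $z_1$ and $z_2$, and so acts on $\Sigma_K$. Since $z=z_1z_2$ is trivial on $\Sigma_K$, the element $v$ acts there as $b^2$. The square of a permutation has an even number of $2$-cycles.
\end{proof}

\begin{proposition}\label{prop:split}
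If $T$ is listed in Lemma~$\ref{lm:rank2}\mathrm{(b)}$ and $D(T)$ is not a perfect code of $\Sym(T)$, then $T$ is as in Theorem~$\ref{thm:main}$\eqref{enu:L2} or~\eqref{enu:U3}.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lm:A7} and~\ref{lm:square}, we are in one of the cases~\eqref{enu:ii}--\eqref{enu:iv} of Notation~\ref{nota:A}, and $\rho\equiv1\pmod8$. This gives $p\equiv\pm1\pmod8$. If $T$ is not as in Theorem~\ref{thm:main}, then one of the three cases below occurs. In each of them we find $K\leq\la w,y,v\ra$ such that $v$ has an odd number of $2$-cycles on $\Sigma_K$, contrary to Lemma~\ref{lm:square}. The centers of $\SL_3(q)$ and $\SU_3(q)$ have odd order, so in dimension $3$ the group $\CC_T(K)$ is the image of the centralizer of $K$ in the matrix group.

\textsf{Case 1:} $T=\PSL_3(q)$ and $q\equiv7\pmod8$. Let $K=\la y,wv\ra$, which contains $z=(wv)^2$. The matrices centralizing $y$ and $z$ are
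\[
\mathrm{diag}\big(\alpha I_2+\beta J,\,(\alpha^2-\beta^2)^{-1}\big)\ \text{ with }\ \alpha,\beta\in\FF_q\ \text{ and }\ \alpha^2\neq\beta^2.
\]
They are inverted by $v$, while $w$ changes the sign of $\beta$. Thus $\CC_T(K)$ is given by $\alpha^2-\beta^2=1$, and is cyclic of order $q-1$. So $v$ acts on $\Sigma_K$ as inversion on a cyclic group of order $(q-1)/2\equiv3\pmod4$, and has an odd number of $2$-cycles.

\textsf{Case 2:} $T=\PSU_3(q)$, $p\equiv1\pmod8$ and $q\equiv2\pmod3$. Here $f$ is odd, and $v$ is the $q$-th power map. Let $K=\la w,y\ra$. The matrices centralizing $K$ are $\mathrm{diag}(\lambda,\lambda,\lambda^{-2})$ with $\lambda^{q+1}=1$. Hence $\CC_T(K)$ is cyclic of order $(q+1)/3$, and $v$ acts on $\Sigma_K$ as inversion on a cyclic group of order $(q+1)/6\equiv3\pmod4$.

\textsf{Case 3:} $T=\PSL_2(q)$ or $\PSU_3(q)$, $f$ is even and $p\equiv7\pmod8$. For $\PSL_2(q)$, let $K=\la y\ra$. The eigenlines of $J$ are defined over $\FF_p$, so $\CC_T(K)$ is the normalizer of a torus that splits over $\FF_p$. For $\PSU_3(q)$, let $K=\la y,\phi^\ell\ra$. Then $\CC_T(\phi^\ell)=\SO_3(q)$, and $\CC_T(K)$ is the orthogonal group of the $(-1)$-eigenspace of $y$. This plane carries the form $-2X^2+Y^2$, which is hyperbolic over $\FF_p$ since $2$ is a square modulo $p$.

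In both cases, $\CC_T(K)=C\rtimes\la z\ra$ is dihedral, with $C$ cyclic of order $(q-1)/2$ or $q-1$ respectively, and $v=y\phi$ acts on $C$ by $c\mapsto c^s$. So $\Sigma_K$ can be identified with the set of all $\{c,c^{-1}\}$ with $c\in C$, and
\[
\fix_{\Sigma_K}(v^i)=\tfrac12\big(\gcd(s^i-1,|C|)+\gcd(s^i+1,|C|)\big).
\]
This equals $s$ for $i=1$. For $i=2$, it equals $s^2$ if $\ell\geq4$ and $1+|C|/2$ if $\ell=2$. The number of $2$-cycles of $v$ is therefore one of
\[
\frac{s(s-1)}{2},\quad\frac{(s-1)(s-3)}{8},\quad\frac{(s-1)^2}{4}.
\]
All three are odd, as $s\equiv7\pmod8$.
\end{proof}

\subsection{The non-split cases}\label{sec:nonsplit}

Let $T$ be as in Theorem~\ref{thm:main}\eqref{enu:L2} or~\eqref{enu:U3}. Write $s_0$ for the number $s$ of Notation~\ref{nota:A}, so that $s_0\equiv1\pmod8$ and $v=\phi$. We now keep $\ell$ and $m$ fixed and let $s$ vary.

Let $\cS$ be the set of prime powers $s\equiv s_0\pmod{2m}$, subject in the unitary case to $3\nmid s^\ell+1$, and adopt Notation~\ref{nota:uniform}. For $s\in\cS$, put $q=s^\ell$, and let $T_s$ be $\PSL_2(q)$ or $\PSU_3(q)=\SU_3(q)$ according to the type of $T$. The formulas in Notation~\ref{nota:A} define automorphisms $x$, $y$ and $\phi$ of $T_s$ whose orders and relations are independent of $s$. In this way the same group $A$ embeds in every $\Aut(T_s)$, with $A\cap T_s=S\in\Syl_2(T_s)$. Hence the same group $Q$, given by~\eqref{eq:Q}, acts on every set $T_s$.

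For homomorphisms $\alpha,\beta\colon K\to A$ from a finite group $K$, let
\[
c(\alpha,\beta)=|\{t\in T_s\mid\alpha(k)^t=\beta(k)\text{ for all }k\in K\}|.
\]

\begin{lemma}\label{lm:c}
The number $c(\alpha,\beta)$ is a uniform function of $s$.
\end{lemma}

\begin{proof}
The function is identically zero unless $\alpha$ and $\beta$ have the same kernel and agree modulo $S$. So we assume that they are injective and agree modulo $S$. Then $c(\alpha,\beta)$ is the number of fixed points on $T_s$ of the subgroup $K^*=\{(\alpha(k),\beta(k))\mid k\in K\}$ of $Q$.

\textsf{Case 1:} $T_s=\PSL_2(q)$. An element of $K^*$ acts as an automorphism from $A$ followed by right multiplication by an element of $S$. The generators of $S$ lift to $\mathrm{diag}(\zeta,\zeta^{-1})$ and $\zeta^{m/4}J$ in $\SL_2(q)$. Thus $K^*$ is induced by a subgroup $\widetilde K$ of $\Gamma\rtimes\la\Phi\ra$ that contains $-1$ and $\Phi^\ell$ and is independent of $s$. For $g\in\SL_2(q)$, the pair $\{g,-g\}$ is fixed by $K^*$ if and only if the stabilizer of $g$ has index $2$ in $\widetilde K$. Hence $c(\alpha,\beta)=\frac12\sum_L\fix_{\SL_2(q)}(L)$, where $L$ runs over the subgroups of index $2$ in $\widetilde K$ that contain $\Phi^\ell$ but not $-1$. This is uniform by Lemma~\ref{lm:quadric}.

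\textsf{Case 2:} $T_s=\SU_3(q)$ and $\alpha(K)\cap S=1$. If $K=1$, then $c(\alpha,\beta)=|T_s|$. Otherwise $K=\la k\ra$ with $\alpha(k),\beta(k)\in S\phi^j$ for some divisor $j$ of $\ell$. The element $\alpha(k)$ acts semilinearly on $\FF_{q^2}^3$, and has the same order as its field automorphism. By Galois descent, its fixed vectors form a $3$-dimensional $\FF_{s^j}$-space $V_\alpha$ spanning $\FF_{q^2}^3$. The Hermitian form restricts to a non-degenerate symmetric form on $V_\alpha$. The matrices in $S$ have determinant $1$, so a basis of $V_\alpha$ has determinant in $\FF_{s^j}$, and after rescaling it has determinant $1$. Its Gram determinant is then $-1$. The same holds for $V_\beta$, and so $V_\alpha$ and $V_\beta$ are isometric. The elements counted by $c(\alpha,\beta)$ are the linear extensions of the isometries $V_\alpha\to V_\beta$ of determinant $1$ with respect to these bases. Hence $c(\alpha,\beta)=|\SO_3(s^j)|=s^j(s^{2j}-1)$.

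\textsf{Case 3:} $T_s=\SU_3(q)$ and $\alpha(K)\cap S\neq1$. Then $K$ has a central involution $k$ with $\alpha(k),\beta(k)\in S$. If $\alpha(k)\neq z$, we conjugate by a power of $x$ to get $\alpha(k)=y$, so that $\alpha(K)\leq\la y,z\ra\times\la\phi\ra$. With respect to the orthonormal basis
\[
(1,1,0)/\sqrt2,\quad(1,-1,0)/\sqrt{-2},\quad(0,0,1)
\]
of $\FF_s^3$, we have $y=\mathrm{diag}(1,-1,-1)$ and $z=\mathrm{diag}(-1,-1,1)$. So some element of $\SO_3(s)$ interchanges $y$ and $z$, and it centralizes $\phi$. Replacing $\alpha$ and $\beta$ by $T_s$-conjugates, which are again homomorphisms into $A$ independent of $s$, we may therefore assume that $\alpha(k)=\beta(k)=z$.

All fixed points of $K^*$ now lie in $\CC_{T_s}(z)$, which we identify with $\GU_2(q)$ through the upper left block. We have $\GU_2(q)=O\times(G_1\cup G_{-1})$, where $O$ is the group of scalars of odd order $(q+1)/2$ and $G_\varepsilon$ is the set of elements of determinant $\varepsilon$. Explicitly, $G_\varepsilon$ consists of the matrices of determinant $\varepsilon$ that are fixed by
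\[
F_\varepsilon\colon\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\varepsilon\begin{pmatrix}a^q&-b^q\\-c^q&d^q\end{pmatrix},
\]
and $F_\varepsilon\in\Gamma\Phi^\ell$. The elements of $K^*$ act by maps $g\mapsto u^{-1}g^{\phi^i}u'$, where $u,u'\in S$ are monomial matrices of determinant $\pm1$ with nonzero entries in $\la\zeta\ra$. This action respects the direct product. On $O$ it has $(q+1)/2$ fixed points if $\alpha(K)\leq S$. Otherwise it has just one, since $\phi^\ell$ inverts $O$. If some element of $K^*$ interchanges $G_1$ and $G_{-1}$, then $c(\alpha,\beta)=0$ for all $s$. If not, the above maps come from elements of $\Gamma\rtimes\la\Phi\ra$. Applying Lemma~\ref{lm:quadric} to the group generated by these elements and $F_\varepsilon$, we see that the number of fixed points on each $G_\varepsilon$ is uniform.
\end{proof}

\begin{lemma}\label{lm:marks}
For each $K\leq Q$, the number $\fix_{T_s}(K)$ is a uniform function of $s$.
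\end{lemma}

\begin{proof}
Let $K_0=K\cap(A\times A)$, with projections $\pi_1,\pi_2\colon K_0\to A$. If $K=K_0$, the number is $c(\pi_1,\pi_2)$. Otherwise fix $k=(a_1,a_2)\tau\in K\setminus K_0$. We have $\pi_1(k^2)=a_1a_2$, and $\pi_1(h^k)=\pi_2(h)^{a_2}$ for $h\in K_0$. Therefore $t\in T_s$ is fixed by $K$ if and only if
\[
(ta_2)^2=\pi_1(k^2)\ \text{ and }\ \pi_1(h)^{ta_2}=\pi_1(h^k)\ \text{ for all }h\in K_0.
\]
These conditions say that $\pi_1$ extends to a homomorphism $K\to T_sA$ sending $k$ to $ta_2$. By Sylow's theorem, such a homomorphism is $T_s$-conjugate to a member of the set $\Theta$ of homomorphisms $\theta\colon K\to A$ with $\theta(k)\in Sa_2$. By Lemma~\ref{lm:c}, the relation of $T_s$-conjugacy on $\Theta$ is independent of $s$. Let $\Theta_0$ be a set of class representatives. Counting the conjugates of each $\theta\in\Theta_0$ that restrict to $\pi_1$, we obtain
\[
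\fix_{T_s}(K)=\sum_{\theta\in\Theta_0}\frac{c(\theta|_{K_0},\pi_1)}{c(\theta,\theta)},
\]
which is uniform by Lemma~\ref{lm:c}.
\end{proof}

\begin{proposition}\label{prop:nonsplit}
If $T$ is as in Theorem~$\ref{thm:main}$\eqref{enu:L2} or~\eqref{enu:U3}, then $D(T)$ is not a perfect code of $\Sym(T)$.
\end{proposition}

\begin{proof}
As $s_0\equiv1\pmod8$, there is a $2$-adic unit $r$ with $r^2=s_0$. By Dirichlet's theorem, there are primes $r_1,r_2,\ldots$ that converge $2$-adically to $r$ and are all congruent to $r$ modulo $2m$. Then $s_j=r_j^2$ lies in $\cS$, because $3$ never divides a square plus one. The $r_j$-th power map defines an automorphism $\psi$ of $T_{s_j}$ with
\[
\psi^2=\phi,\quad|\psi|=2|\phi|\geq4,\quad x^\psi=x^r\ \text{ and }\ y^\psi=y.
\]
Thus $B=\la x,y\ra\rtimes\la\psi\ra$ is independent of $j$ and contains $A$ with index $2$. The group
\[
P=\{(b_1,b_2)\in B\times B\mid b_1S=b_2S\}\rtimes\la\tau\ra
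\]
contains $Q$ with index $2$, and acts on each $T_{s_j}$ extending the action of $Q$. The homomorphism $(b_1,b_2)\tau^i\mapsto b_1\la x,y\ra$ maps $P$ onto a cyclic group of order at least $4$, and sends every element of $P\setminus Q$ to a generator. Hence $P\setminus Q$ contains no involution.

By Lemma~\ref{lm:marks}, for each $K\leq Q$ the number $\fix_{T_s}(K)$ is a rational function of $s$ with no pole at $s_0$. It is therefore $2$-adically continuous at $s_0$, and $\fix_{T_{s_j}}(K)$ converges to $\fix_T(K)$. By Lemma~\ref{lm:limit}, the action of $Q$ on $T$ extends to $P$. The kernel meets $Q$ trivially, and so is trivial since $P\setminus Q$ has no involution. Thus $P$ is a non-split double of $Q$ in $\Sym(T)$, and Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
The subgroup $A_n$ has the inverse-closed transversal $\{e,(1\,2)\}$. Any other maximal subgroup $M$ contains an odd permutation and is listed in Lemma~\ref{lm:ONS}. If $M$ is intransitive, it is a perfect code by~\cite[Proposition~4.1]{XZZ2025}. If $M=\AGL_d(p)$, then $p$ is odd, since $\AGL_d(2)$ equals $S_n$ for $d\leq2$ and is perfect for $d\geq3$. So Propositions~\ref{prop:imprimitive}--\ref{prop:product} show that $M$ is a perfect code in the imprimitive, affine and product action cases. As $A_5$ and $A_6$ are of Lie type, Proposition~\ref{prop:alt} covers the almost simple groups allowed by the hypothesis. For diagonal type, the stated equivalence follows from Lemma~\ref{lm:odd} and Propositions~\ref{prop:split} and~\ref{prop:nonsplit}. The last assertion follows from Lemmas~\ref{lm:ONS} and~\ref{lm:odd}.
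\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:main}$]
Let $M$ be a maximal subgroup of $S_n$ that is not a perfect code. By the preceding proof, $M$ is primitive and $M\neq A_n$. Cameron, Neumann and Teague~\cite{CNT1982} showed that only $O(x/\log x)$ integers $n\leq x$ are degrees of primitive groups other than $A_n$ and $S_n$. This proves~(b).

By~\cite[Theorem~1.1]{M2002}, a primitive group of degree $n$ and order at least $n^{1+\log_2n}$ is either a Mathieu group, which lies in $A_n$, or satisfies $A_d^r\leq M\leq S_d\wr S_r$ with $n=\binom dk^r$. In the latter case, Theorem~\ref{thm:main} and Proposition~\ref{prop:alt} leave only $S_5$ of degree $10$ and $S_6$ of degree $15$. Both have order less than $n^{1+\log_2n}$, and~(a) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG1973} J.~L.~Alperin, R.~Brauer and D.~Gorenstein, Finite simple groups of $2$-rank two, \emph{Scripta Math.} 29 (1973), 191--214.

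\bibitem{B1973} N.~Biggs, Perfect codes in graphs, \emph{J. Combin. Theory Ser. B} 15 (1973), 289--296.

\bibitem{BS1959} R.~Brauer and M.~Suzuki, On finite groups of even order whose $2$-Sylow group is a quaternion group, \emph{Proc. Nat. Acad. Sci. U.S.A.} 45 (1959), 1757--1759.

\bibitem{BMO2012} C.~Broto, J.~M.~M{\o}ller and B.~Oliver, Equivalences between fusion systems of finite groups of Lie type, \emph{J. Amer. Math. Soc.} 25 (2012), 1--20.

\bibitem{CNT1982} P.~J.~Cameron, P.~M.~Neumann and D.~N.~Teague, On the degrees of primitive permutation groups, \emph{Math. Z.} 180 (1982), 141--149.

\bibitem{CF1964} R.~Carter and P.~Fong, The Sylow $2$-subgroups of the finite classical groups, \emph{J. Algebra} 1 (1964), 139--151.

\bibitem{CWX2020} J.~Chen, Y.~Wang and B.~Xia, Characterization of subgroup perfect codes in Cayley graphs, \emph{Discrete Math.} 343 (2020), 111813.

\bibitem{DM1996} J.~D.~Dixon and B.~Mortimer, \emph{Permutation Groups}, Springer, New York, 1996.

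\bibitem{H1977} M.~Herzog, Counting group elements of order $p$ modulo $p^2$, \emph{Proc. Amer. Math. Soc.} 66 (1977), 247--250.

\bibitem{HXZ2018} H.~Huang, B.~Xia and S.~Zhou, Perfect codes in Cayley graphs, \emph{SIAM J. Discrete Math.} 32 (2018), 548--559.

\bibitem{LN1997} R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, Cambridge, 1997.

\bibitem{LPS1987} M.~W.~Liebeck, C.~E.~Praeger and J.~Saxl, A classification of the maximal subgroups of the finite alternating and symmetric groups, \emph{J. Algebra} 111 (1987), 365--383.

\bibitem{M2002} A.~Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002), 631--640.

\bibitem{QSXZZ} S.~Qiao, N.~Su, B.~Xia, Z.~Zhang and S.~Zhou, Which maximal subgroups are perfect codes?, arXiv:2507.23635.

\bibitem{SKB2026} A.~Shaw, S.~Kotal and S.~Bagchi, Subgroup perfect codes of $S_n$ in Cayley graphs, arXiv:2602.03867.

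\bibitem{XZZ2025} B.~Xia, J.~Zhang and Z.~Zhang, On subgroup perfect codes in vertex-transitive graphs, arXiv:2501.08101.

\bibitem{Z2023} J.~Zhang, Characterizing subgroup perfect codes by $2$-subgroups, \emph{Des. Codes Cryptogr.} 91 (2023), 2811--2819.

\bibitem{ZZ2021} J.~Zhang and S.~Zhou, On subgroup perfect codes in Cayley graphs, \emph{European J. Combin.} 91 (2021), 103228; Corrigendum, 101 (2022), 103461.

\end{thebibliography}

\end{document}
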